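\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\Z{{\mathbf{Z}}}
\newcommand\R{{\mathbf{R}}}
\newcommand\F{{\mathbf{F}}}
\newcommand\D{{\mathsf{D}}}
\newcommand\OL{{\mathcal{OL}}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Olson's theorem beyond $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence in a finite abelian group is {\it zero-sum-free} if no non-empty subsequence adds up to zero. Olson found the maximal length of such a sequence in every $p$-group.

We determine this length in the groups $P\oplus \Z_N^d$, where $P$ is any $p$-group and $N$ is any integer whose $p$-part exceeds the exponent of $P$ by a factor depending only on the rank. Some condition of this kind is necessary. Our method also shows that Olson's constant of $\Z_n^d$ is $(d-1+o(1))n$ for arbitrary moduli $n$, as Nguyen and Vu conjectured for primes.
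\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and $S$ a sequence of elements of $G$. We write $\sigma(T)$ for the sum of a subsequence $T$, and call $S$ {\it zero-sum-free} if $\sigma(T)\ne0$ for every non-empty $T\subset S$. The {\it Davenport constant} $\D(G)$ is the least $\ell$ such that no sequence of length $\ell$ is zero-sum-free. {\it Olson's constant} $\OL(G)$ is defined in the same way for sets.

\begin{question}
How long can a zero-sum-free sequence in $G$ be? How large can a zero-sum-free set be?
\end{question}

If $G=\Z_{n_1}\oplus\dots\oplus\Z_{n_r}$ with $n_1|\dots|n_r$, then repeating the $i$th generator $n_i-1$ times shows that
$$\D(G)\ge \D^*(G):=1+\sum_i(n_i-1).$$
Olson \cite{O} proved that equality holds for $p$-groups and for groups of rank two. Van Emde Boas and Kruyswijk \cite{EK} conjectured equality for $\Z_n^d$, and Girard \cite{Gi} confirmed this asymptotically for fixed $d$. Very recently Gao, Geroldinger, Wang and Zeng \cite{GGWZ} disproved the conjecture in large rank, and proved it for fixed $d$ and large $n$.

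The two positive results, for $p$-groups and for $\Z_n^d$, cannot simply be added together. Geroldinger, Liebmann and Philipp \cite[Theorem 3.1]{GLP} showed that $\D>\D^*$ for $\Z_2^i\oplus\Z_{2n}^{5-i}$ whenever $1\le i\le4$ and $n\ge3$ is odd, however large. Our main result says that this failure disappears once the $p$-part of the modulus has a bounded amount of room.

\begin{theorem}[Davenport's constant of $P\oplus\Z_N^d$]\label{thm:main}
For any positive integers $d$ and $s$ there is a constant $C$ such that the following holds. Let $p$ be a prime and $P$ a finite abelian $p$-group of rank at most $s$. Let $N$ be a positive multiple of $q\exp(P)$, where $q\ge C$ is a power of $p$. Then
$$\D(P\oplus\Z_N^d)=\D^*(P\oplus\Z_N^d)=\D(P)+d(N-1).$$
\end{theorem}

The constant does not depend on $p$, on the size of $P$, or on the other prime factors of $N$. Every large integer has a large prime power factor, so the case $P=\{0\}$ is the fixed-rank theorem of \cite{GGWZ}.

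\vskip2mm

{\bf Olson's constant.} Gao, Ruzsa and Thangadurai \cite{GRT} determined $\OL(\F_p^2)$ for large $p$. Nguyen and Vu \cite{NV} conjectured that $\OL(\F_p^d)=(d-1+o(1))p$, and derived the case $d=3$ from their characterization of incomplete sequences. Pohoata and Zakharov \cite{PZ} proved the conjecture for all $d$. One step in our proof of Theorem \ref{thm:main} removes the assumption that the modulus is prime.

\begin{theorem}[Asymptotic value of Olson's constant for $\Z_n^d$]\label{thm:olson}
For any $d\ge1$ and $\gamma>0$ there is $c>0$ such that every zero-sum-free sequence of length at least $(d-1+\gamma)n$ in $\Z_n^d$ repeats some element at least $cn$ times. In particular,
$$\OL(\Z_n^d)=(d-1+o(1))n\qquad (n\to\infty).$$
\end{theorem}

The proof of Theorem \ref{thm:main} has two parts. We first show that a zero-sum-free sequence of length $dn-O(1)$ in $\Z_n^d$ is triangular apart from $O(1)$ terms. We then run a weighted polynomial argument modulo $p$. It yields a subsequence whose sum vanishes only at the prime $p$, and the triangular structure lets us repair it at all other primes.

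The first part is close to \cite{GGWZ}, where flags are also built from projections with bounded values, and we borrow two geometric lemmas from that paper. We prove in full the form of the structure that we need. The expansion argument goes back to Alon and Dubiner \cite{AD}, as developed in \cite{NV,PZ}. Our proof gives no explicit value of $C$, and it does not settle the remaining conjecture of \cite{EK}, that $\D=\D^*$ in rank three.

Section \ref{sec:lemmas} collects our tools, and Section \ref{sec:structure} contains the structure theory. Theorems \ref{thm:main} and \ref{thm:olson} are proved in the last two sections.

\vskip .2in
\centerline{\bf Notation}
\vskip .1in

{\it Asymptotics.} We argue by contradiction from an infinite family of counterexamples with $n\to\infty$. Fix a non-principal ultrafilter on the family. Assertions are meant to hold on a set in the ultrafilter, and limits are taken along it. {\it Fixed} means independent of the member of the family. We write $X\gg Y$ if $X/Y\to\infty$. Thus either $X=O(Y)$ or $X\gg Y$, and a bounded integer is fixed.

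{\it Groups.} In Sections \ref{sec:lemmas} and \ref{sec:structure} all finite groups have bounded rank and are annihilated by $n$. In particular $[G:BG]$ is bounded for fixed $B$. A {\it character} is a homomorphism to $\Z_n$. Characters of a subgroup extend to the whole group.

{\it Norm.} For $x\in\Z_n$, $\|x\|$ is the least absolute value of a representative of $x$.

{\it Moves.} A {\it move} is a pair $(M^-,M^+)$ of disjoint subsequences of bounded length. Its {\it value} is $\sigma(M^+)-\sigma(M^-)$. If $T$ contains one half of a move and avoids the other, we can {\it switch} the move by exchanging the halves.

\section{Technical Lemmas}\label{sec:lemmas}

By the theorem of Alon and Dubiner \cite{AD}, in a group of bounded rank annihilated by $m$, any $Cm$ terms contain a non-empty zero-sum subsequence of length at most $m$. Here $C$ depends only on the rank. The following consequence is essentially in \cite{Gi}.

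\begin{lemma}[Asymptotic bound]\label{lem:girard}
If $|G|=o(n^{r+1})$, then $\D(G)\le(r+o(1))n$.
\end{lemma}

\begin{proof}
The $(r+1)$st largest invariant factor $m$ of $G$ is $o(n)$. Hence the largest prime power $q$ dividing $n/m$ tends to infinity. The subgroup $H=(n/q)G$ has rank at most $r$ and is annihilated by $q$, so $\D(H)\le rq+1$ by \cite{O}. From $(rq+O(1))n/q$ terms we can extract $rq+1$ disjoint non-empty subsequences with sums in $H$.
\end{proof}

We quote two results from \cite[Section 4.1]{GGWZ}. In both, $V$ is a finite set generating a lattice $\Gamma$ of full rank in $\R^k$, and $\mu_v$ ($v\in V$) are positive weights.

\begin{lemma}[Covering, \cite{GGWZ}]\label{lem:cover}
If $\mu(V\setminus E)>k-\dim E$ for every proper subspace $E$, then every translate of the zonotope $\sum_v[0,\mu_v]v$ meets $\Gamma$.
\end{lemma}

\begin{lemma}[Selection, \cite{GGWZ}]\label{lem:select}
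Suppose that $k\ge2$, $0\notin V$, $\mu(V)=k$, and $\mu(V\cap E)<\dim E$ for every non-zero proper subspace $E$. Then there are a non-empty $I\subset V$ and reals $0<\lambda_v<\mu_v$ $(v\in I)$ such that $\sum_{v\in I}\lambda_vv$ lies in the lattice $\langle I\rangle$ generated by $I$.
\end{lemma}

The next lemma lets us step out of finitely many thin strips.

\begin{lemma}[Avoiding strips]\label{lem:avoid}
For fixed $h$ and $C$ there is a fixed $Q\ge1$ with the following property. Let $W'$ have index at most $C$ in $W$, and let $\psi_1,\dots,\psi_h$ be characters of $W$. Let $1\le a=o(n)$, $M\gg1$, $m\ge1$ and $Mm\gg a$. Suppose that for each $l$ we have $M$ disjoint moves whose values $x\in W$ satisfy $\|Q\psi_l(x)\|\ge m$.

Then we can select $O(M)$ disjoint moves among these, and one half of each, so that the following holds. For any $c_1,\dots,c_h\in\Z_n$, some of them can be switched so that the total change $x$ lies in $W'$ and $\|c_l+\psi_l(x)\|\gg a$ for all $l$.
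\end{lemma}

\begin{proof}
Keeping a fixed proportion of each family, we may assume that all the moves are disjoint. Put $t=C(h+1)$ and $Q=(4t)!$, and consider the $l$th family. By Dirichlet's theorem, each value $x$ has $\|j\psi_l(x)\|\le n/4t$ for some $1\le j\le4t$. Also $\|j\psi_l(x)\|\ge m/Q$. Keep a fixed proportion of the moves with the same $j$ and the same sign of $j\psi_l(x)$.

Choose $a\ll a'\ll\min(Mm,n)$. Add these moves one at a time, recording the sum whenever $j\psi_l$ has advanced by at least $a'$ since the last record. Each record takes $o(M)$ moves and advances by at most $a'+n/4t$. So we get $t$ sums whose images under $\psi_l$ are pairwise at least $a'/j$ apart. Some $h+1$ of them lie in one coset of $W'$. We use the first of these to select the halves.

Now choose one of these $h+1$ sums at random, independently for each family. Given the other choices, at most one choice in the $l$th family gives $\|c_l+\psi_l(x)\|<a'/8t$. The probability of some failure is therefore less than one.
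\end{proof}

Our last tool replaces the affine bases of \cite{AD,NV}, which are not available for composite moduli. The doubling estimate in its proof is the abelian case of an idea of Breuillard and Tointon \cite{BT}.

\begin{lemma}[Growth of subsequence sums]\label{lem:growth}
Let $W'$ have bounded index in $W$. Call a non-empty set $Y\subset W$ {\rm thin} if it contains at most half of each coset of $W'$. There is a fixed $\Lambda$ such that the following holds.

Let $D$ be a sequence in $W$ whose terms have costs $0<\ell(x)\le n^{-1/2}$. Suppose that for every thin $Y$, and every $D'$ obtained from $D$ by deleting terms of total cost at most $1$, some $x\in D'$ satisfies
$$|(Y+x)\setminus Y|\ge\Lambda\ell(x)|Y|.$$
Then the subsequence sums of $D$ (including the empty one) contain a coset of $W'$.
\end{lemma}

\begin{proof}
Let $|W|\le n^R$ with $R$ fixed, and put $h=n^{-1/2}$. The constants below do not depend on $\Lambda$. Given $D'$, let $X$ be the set of signed sums of its terms, with repetition allowed, of total cost at most $2h$. We write $mX$ for the $m$-fold sumset.

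We first claim that
\begin{equation}\label{eq:doubling}
|2mX|\le K|mX|\qquad(m\ge n^{1/3})
\end{equation}
with $K$ fixed. By pigeonhole, $|5m_0X|\le K_0|m_0X|$ for some $m_0\le n^{1/4}$ and a fixed $K_0$. Ruzsa's covering lemma gives $4m_0X\subset F+2m_0X$ with $F\subset4m_0X$ and $|F|\le K_0$. Hence $2jm_0X\subset(j-1)F+2m_0X$. Round the multiplicities of the elements of $F$ down to multiples of $\lceil j/16K_0\rceil$. This covers $2jm_0X$ by boundedly many translates of $\lceil j/4+2\rceil m_0X$, and $j=\lceil m/m_0\rceil$ gives \eqref{eq:doubling}.

By repeated use of the hypothesis, $|Y+X|\ge(1+\Lambda h)|Y|$ whenever $Y+X$ is thin. Put $m_1=\lceil1/(\Lambda h)\rceil$. If $tm_1X$ is thin, then $2^{t-1}\le K^{1+\log_2t}$. So it is not thin for some fixed $t$, and then it has size $\Omega(|W|)$. By \eqref{eq:doubling} there are fixed $0<c\le1$ and $\omega>6R$ with
$$|mX|\ge c(m/m_1)^\omega|W|\qquad(1\le m\le m_1).$$
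(For $m<n^{1/3}$ the right side is at most $1$.)

Let $Y$ be thin, and let $\rho\ge\Lambda$ be the maximum of $|(Y+x)\setminus Y|/(\ell(x)|Y|)$ over $x\in D'$. Put $m=\lfloor1/(4h\rho)\rfloor$. Every $x\in mX$ has $|Y\cap(Y+x)|\ge|Y|/2$, so $|mX|\le2|Y|$. If $m\ge1$, it follows that
$$\rho\ge c'\Lambda(|W|/|Y|)^{1/\omega}.$$
This also holds if $m=0$, since then $\rho>\sqrt n/4$.

Start with $Y=\{0\}$, and repeatedly replace $Y$ by $Y\cup(Y+x)$ for the best unused term $x$. Each step raises $(|Y|/|W|)^{1/\omega}$ by at least $c''\Lambda\ell(x)$. For large $\Lambda$ we thus reach a set that is not thin at total cost at most $1/2$. Do this a second time with the remaining terms. Each of the two sets contains more than half of a coset of $W'$, so their sum contains a whole coset.
\end{proof}

\section{The structure of long zero-sum-free sequences}\label{sec:structure}

Throughout this section $|G|=O(n^r)$ and $S$ is a zero-sum-free sequence in $G$. By Lemma \ref{lem:girard}, $|S|=O(n)$.

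Let $1\le a=o(n)$. A {\it flag with error $a$} consists of disjoint subsequences $U_1,\dots,U_r$ of $S$, characters $\chi_1,\dots,\chi_r$ and fixed positive integers $b_1,\dots,b_r$ such that
\begin{itemize}
\item $\chi_i=b_i$ on $U_i$, and $\chi_i=0$ on $U_j$ for $j>i$;
\item $|U_i|=n+O(a)$, and only $O(a)$ terms lie outside $\bigcup_iU_i$.
\end{itemize}
The $U_i$ are its {\it classes}. The flag is {\it reduced} if all $b_i\le r$.

\begin{theorem}[Existence of flags]\label{thm:flag}
If $|S|\ge rn-O(a)$, then $S$ has a reduced flag with error $a$.
\end{theorem}

Taking $a=1$, we see that the theorem implies $|S|\le rn+O(1)$. We prove it by induction on $r$, the case $r=0$ being trivial.

\subsection{Sums along a flag}

Any flag can be {\it prepared} as follows, without changing its error. For each $l$, consider $i=l-1,\dots,1$ in turn. Draw an arrow $i\to l$ if, for every fixed $Q\ge1$, the class $U_i$ contains $\gg a$ disjoint pairs on which $Q\chi_l$ takes two different values. Otherwise some $Q\chi_l$ equals a constant $c$ on all but $O(a)$ terms of $U_i$. In that case delete the exceptions from $U_i$ and replace $\chi_l$ by $b_iQ\chi_l-c\chi_i$. This preserves the flag conditions and all earlier steps. At the end,
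\begin{equation}\label{eq:prepared}
\chi_l=0\mbox{ on }U_i\mbox{ unless }i=l\mbox{ or }i\to l.
\end{equation}

A set $J$ of indices is {\it closed} if no arrow leaves it. A {\it source} of $J$ is an element of $J$ receiving no arrow from $J$. The group $K=\bigcap_l\ker\chi_l$ is bounded, because the image of $(\chi_1,\dots,\chi_r)$ has bounded index in $\Z_n^r$. Put $B=|K|\prod_lb_l$ and $N(J)=\bigcap_{l\notin J}\ker\chi_l$. For closed $J$ and any $g_l\in U_l$ we have
\begin{equation}\label{eq:generate}
B\cdot N(J)\subset\langle g_l:l\in J\rangle.
\end{equation}
Indeed, replace $x\in N(J)$ by $b_lx-\chi_l(x)g_l$ for each $l\in J$ in increasing order. By \eqref{eq:prepared} the result lies in $K$.

Let $J_i$ be the set of indices reached from $i$ by a non-empty path, and let $N_i=N(J_i)$. Differences of terms of $U_i$ lie in $N_i$, so $U_i$ meets boundedly many cosets of $BN_i$. We finish the preparation by deleting from $U_i$ the cosets that contain only $O(a)$ of its terms.

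For an integer function $\alpha$ on the terms of $S$, write $\alpha(U_j)=\sum_{s\in U_j}\alpha_s$.

\begin{lemma}[Repair lemma]\label{lem:repair}
Consider a prepared flag with error $a$ and a closed set $J$. Let
$$x=\sum_{j\in J}\sum_{s\in U_j}\alpha_ss,$$
where $\|\alpha(U_j)\|\gg a$ for each source $j$ of $J$. Then $x=\sigma(T)$ for some $T\subset\bigcup_{j\in J}U_j$ which meets each of these classes.
\end{lemma}

\begin{proof}
We use induction on $|J|$, the empty case being trivial. The least element $j$ of $J$ is a source. Changing a coefficient by a multiple of $n$, we may assume that $t=\alpha(U_j)$ lies in $[0,n)$. Then $t\gg a$ and $|U_j|-t\gg a$.

Colour the terms of $U_j$ by their cosets modulo $BN_j$. Choose $M\gg a$ that is negligible compared with $t$, with $|U_j|-t$, with the size of each colour, and with the numbers of pairs supplied by the arrows from $j$. Apply Lemma \ref{lem:avoid} to these pairs, with $W=N_j$, $W'=BN_j$ and $m=1$.

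Extend the selected halves to a subsequence $T_j\subset U_j$ of length $t$ avoiding the other halves. There is room to do this so that the number of terms of each colour is congruent modulo $B$ to the sum of $\alpha$ over that colour. Then
$$\sigma(T_j)\equiv\sum_{s\in U_j}\alpha_ss\pmod{BN_j}.$$
After switching, we also have $\|\chi_l(x-\sigma(T_j))\|\gg a$ whenever $j\to l$.

By \eqref{eq:generate}, $x-\sigma(T_j)$ has a representation $\alpha'$ on the closed set $J\setminus\{j\}$ which differs from $\alpha$ only on the classes in $J_j$. Let $l$ be a source of $J\setminus\{j\}$. If $j\to l$, then $b_l\alpha'(U_l)=\chi_l(x-\sigma(T_j))$ by \eqref{eq:prepared}. Otherwise $l$ is a source of $J$ and $\alpha'(U_l)=\alpha(U_l)$. In both cases $\|\alpha'(U_l)\|\gg a$, and the induction hypothesis applies.
\end{proof}

\begin{corollary}\label{cor:repair}
For a prepared flag with error $a$, an element $x\in BG$ is the sum of a (possibly empty) subsequence of $\bigcup_lU_l$ in each of the following cases.
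\begin{itemize}
\item[(i)] $\|\chi_l(x)\|\gg a$ for every source $l$ of $\{1,\dots,r\}$.
\item[(ii)] Each $\chi_l(x)$ either has bounded order or has norm $\gg a$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $x=\sum d_lg_l$ with $d_l\in\Z_n$, using \eqref{eq:generate}. In (i) let $J$ consist of all indices. In (ii) let $J$ be the least closed set containing all $l$ with $d_l\ne0$. A source $l$ of $J$ has $b_ld_l=\chi_l(x)$ and $d_l\neq0$. A non-zero element of bounded order has norm $\Omega(n)$. So $\|d_l\|\gg a$ in all cases, and Lemma \ref{lem:repair} applies.
\end{proof}

\begin{lemma}\label{lem:reduce}
Assume Theorem \ref{thm:flag} for smaller $r$. If $S$ has a flag with error $a$, then it has a reduced one.
\end{lemma}

\begin{proof}
Prepare the flag, and let $\mathcal R$ be the group of relations $\sum\alpha_ss=0$ among the terms of its classes. For each source $l$ of $\{1,\dots,r\}$, the map $\alpha\mapsto\alpha(U_l)\in\Z_n$ on $\mathcal R$ is annihilated by $b_l$.

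Suppose that all these maps have images of size greater than $r$. Then their kernels do not cover $\mathcal R$. So some relation has $\|\alpha(U_l)\|\ge n/b_l$ for every source, and Lemma \ref{lem:repair} gives a non-empty zero-sum.

Hence one image has size $\beta\le r$. The formula $\chi(\sum\alpha_ss)=\beta\alpha(U_l)$ then defines a character, which we extend to $G$. It equals $\beta$ on $U_l$ and vanishes on the other classes. Take $U_l$ as the first class, and apply Theorem \ref{thm:flag} to $S\cap\ker\chi$.
\end{proof}

\subsection{Projections with bounded values}

Let $L$ be a scale with $1\ll L\le n$. A map from the terms of a sequence to $\Z_n^k$ is {\it tame} if for every fixed $\ep>0$ there is a fixed $K$ such that, on all but $\ep L$ terms, its coordinates have norm at most $K$.

Let $\pi:G\to\Z_n^k$ be a homomorphism that is tame on $S$. The {\it type} of a term $s$ is the lift of $\pi(s)$ to $(-n/2,n/2]^k$. Let $c_v$ be the number of terms of type $v$. An {\it atom} is a fixed $v\in\Z^k$ for which $c_v$ is not $o(L)$. For each fixed $\ep>0$, finitely many atoms account for all but $\ep L$ terms.

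We call $\pi$ a {\it chart of rank $k$} if its atoms span $\R^k$; we allow $k=0$. The atoms then generate a lattice $\Gamma$ of fixed index $b$ in $\Z^k$. The kernel $W$ of $\pi$ has size $O(n^{r-k})$, so $k\le r$. A chart is {\it tight} if $k\ge1$ and at most $kn+o(L)$ terms lie outside $W$.

For a fixed proper rational subspace $E\subset\R^k$, composing $\pi$ with an integer matrix of rank $k-\dim E$ and kernel $E$ gives a chart $\pi_E$ of that rank. Put
$$e(E)=\lim\frac{|S\setminus\ker\pi_E|-(k-\dim E)n}{L}\in[-\infty,\infty].$$
A {\it solution} on a non-empty finite set $I$ of atoms consists of reals $\lambda_v$ with
$$\delta_vL\le\lambda_v\le c_v-\delta_vL\quad(v\in I),\qquad\sum_{v\in I}\lambda_vv=ny,\quad y\in\langle I\rangle,$$
where the {\it margins} $\delta_v>0$ are fixed.

\begin{lemma}[Real solutions]\label{lem:real}
Let $\pi$ be a chart with at least one atom.
\begin{itemize}
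\item[(a)] If $e(E)>0$ for all $E$, then there is a finite set $V$ of atoms such that every finite set of atoms $I\supset V$ carries a solution, with margins independent of $I$.
\item[(b)] If $k\ge1$, $e(0)=0$ and $e(E)>0$ for all $E\ne0$, then either there is a solution, or $k=1$ and there is exactly one non-zero atom.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases the positive values of $e$ are at least some fixed $\delta>0$. To see this, suppose that $0<e(E_j)\to0$. Pass to a subsequence in which each atom is eventually inside or eventually outside $E_j$. Let $E$ be the span of the atoms of the first kind. For any $\ep>0$ and large $j$ we have $E\subset E_j$ and
$$0\le e(E)\le e(E_j)+\ep-(\dim E_j-\dim E).$$
So $E_j=E$ for large $j$, which is absurd.

(a) Choose a non-empty spanning set $V$ of atoms accounting for all but $\delta L/4$ terms. Choose $\delta_v>0$ for all atoms, with $3\delta_vL\le c_v$ and $\sum\delta_v\le\delta/8$. Apply Lemma \ref{lem:cover} to the weights $(c_v-2\delta_vL)/n$ on $I$.

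(b) We consider three cases.

{\bf Case 1.} There are infinitely many atoms. Let $V_0$ be a finite set of atoms generating $\Gamma$. By Dirichlet's theorem on simultaneous approximation, any long enough atom $v$ can be written as
$$v=\theta u+\sum_{x\in V_0}w_xx,\qquad u\in\Gamma\setminus\{0\},\quad\theta\ge4,\quad\sum|w_x|\le\theta/4,$$
with real $\theta$ and $w_x$. So $[0,v]+\sum[0,|w_x|]x$ contains a translate of $[0,\theta]u$.

Take a small fixed $\tau>0$. Decrease $c_v$ by $\tau L$ and each $c_x$ by $\tau|w_x|L$, and add the weight $\tau\theta L$ at $u$. The new zonotope lies in a translate of the old one. The value $e(0)$ becomes at least $\tau\theta/2$, and all other values stay above $\delta/2$. The argument of (a), applied to the new weights, gives a solution for the old ones.

{\bf Case 2.} $k=1$, and there are finitely many, but at least two, non-zero atoms. If two have opposite signs, take $y=0$. Otherwise we may assume they are positive. Then $\sum c_vv\ge bn+\Omega(L)$, and we take $y=b$.

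{\bf Case 3.} $k\ge2$, and the set $V$ of non-zero atoms is finite. We define two functions on the simplex $\{\mu\in\R_{\ge0}^V:\mu(V)=k\}$. Let $f(\mu)$ be the minimum of $\dim E-\mu(V\cap E)$ over the non-zero proper subspaces spanned by atoms. Let $g(\mu)$ be the largest real $t$ for which there are a non-empty $I\subset V$ and reals $t\le\lambda_v\le\mu_v-t$ with
$$\sum_{v\in I}\lambda_vv\in\langle I\rangle\cap k\,{\rm conv}(V\cup\{0\}).$$
Both functions are continuous and piecewise linear.

By Lemma \ref{lem:select}, applied to the support of $\mu$, $f>0$ implies $g>0$. Scale the weights $c_v$ by $1/n$ and adjust them by $o(L/n)$ to have sum $k$. At the resulting point $f\ge\delta L/2n$. As $f$ is concave and somewhere positive, we have $g\ge0$ on the polytope $\{f\ge0\}$. Triangulate this polytope so that $f$ and $g$ are linear on each simplex, and compare them at the vertices. We get $g\ge cf$ there, with $c>0$ fixed. So $g=\Omega(L/n)$ at our point, which gives a solution.
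\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Fix $B\ge1$ and margins $\delta_v$. After discarding $o(L)$ terms of each type, there are fixed $\delta'_v>0$ such that the following holds for any solution with these margins. Prescribe, for at most $\delta'_vL$ terms of each type $v\in I$, whether they are to be used. Then there is a subsequence $T$ with types in $I$ which obeys the prescription, contains an unprescribed term, has types adding up to $ny$, and satisfies $\sigma(T)\in BW$.
\end{lemma}

\begin{proof}
Colour the terms of each type by their cosets modulo $BW$. Each type has boundedly many colours; discard those with $o(L)$ terms. Divide $\lambda_v$ among the colours $c$ of type $v$ so that each part $\lambda_c$ is $\Omega(L)$ away from $0$ and from the size of $c$. The implied constant depends only on $v$, $\delta_v$ and $B$.

Write $y=\sum m_cv_c$ with integers $m_c$, where $v_c$ is the type of $c$. The vector $(\lambda_c-nm_c)$ is a real relation among the $v_c$. So there is an integer relation $\rho$ with $t_c:=nm_c+B\rho_c=\lambda_c+O(1)$. Take $t_c$ terms of colour $c$, obeying the prescription. If $s_c$ is a term of colour $c$, then $\sum\rho_cs_c\in W$, and so
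$$\sigma(T)\equiv n\sum m_cs_c+B\sum\rho_cs_c\equiv0\pmod{BW}.\qedhere$$
\end{proof}

\begin{lemma}[Linearization]\label{lem:linear}
Let $\psi$ be a character. Suppose that for each atom $v$ there is $a_v\in\Z_n$ such that $\psi-a_v$ is tame on the terms of type $v$. Suppose also that $\|\sum\rho_va_v\|=O(1)$ for each fixed integer relation $\sum\rho_vv=0$. Then $b\psi-\alpha\circ\pi$ is tame for some linear form $\alpha$ on $\Z_n^k$.
\end{lemma}

\begin{proof}
For each unit vector $e_i$, write $be_i=\sum m_vv$ and set $\alpha(e_i)=\sum m_va_v$. For each atom $v$, the difference $ba_v-\alpha(v)$ is then the value of a fixed relation, so it has bounded norm.
\end{proof}

\subsection{Existence of tight charts}

\begin{proposition}[The largest scale]\label{prop:top}
Let $r\ge1$ and $|S|\ge(r-1+\gamma)n$ with $\gamma>0$ fixed. Then $S$ has a tight chart at the scale $L=n$.
\end{proposition}

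\begin{proof}
Suppose not, and let $\pi$ be a chart of maximal rank. Lemma \ref{lem:real}(a) applies to it. By Lemma \ref{lem:girard}, the characters vanishing on all but $\gamma n/2$ terms have bounded order. Let $B_0$ be a fixed integer annihilating them, and put $B=b^2B_0$. Let $\delta'_v$ be given by Lemma \ref{lem:round}, and $\Lambda$ by Lemma \ref{lem:growth} with $W'=BW$.

A {\it pattern} is a pair of finite lists of atoms with equal sums. Choosing random terms of these types gives a random move with value $x\in W$. Enumerate all pairs consisting of a pattern and a number $1/j$ ($j\ge1$) as $(\rho_i,\ep_i)$, $i\ge1$. Choose $\eta_i>0$ so small that $\eta_in$ moves of pattern $\rho_i$, for all $i$ together, use at most $\delta'_vn$ terms of each type $v$. Put
$$K_i=2^{i+8}\Lambda/(\ep_i^2\eta_i).$$

We claim that there is a fixed $i_0$ such that every character $\psi$ that is non-zero on $BW$ satisfies
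\begin{equation}\label{eq:thick}
\Pr\nolimits_{\rho_i}(\|\psi(x)\|>K_i)>\ep_i\qquad\mbox{for some }i\le i_0.
\end{equation}
Otherwise, by a diagonal choice, one such $\psi$ fails this inequality for every fixed $i$. The patterns $(v;v)$ show that $\psi$ is tame on each type up to a constant $a_v$. The other patterns give the second hypothesis of Lemma \ref{lem:linear}. So $\psi'=b\psi-\alpha\circ\pi$ is tame. By maximality, the atoms of $(\pi,\psi')$ lie on the graph of a linear form $\beta$, which is integral on $\Gamma$. Then $b\psi'-(b\beta)\circ\pi$ vanishes on all but $o(n)$ terms, so it is annihilated by $B_0$. Hence $B\psi=0$ on $W$, a contradiction.

For each $i\le i_0$ choose a pool of $\lfloor\eta_in\rfloor$ moves of pattern $\rho_i$, all disjoint, by ordering each type at random. There are only $n^{O(1)}$ characters. By concentration for random permutations, we may assume that whenever \eqref{eq:thick} holds for $\psi$ and $i$, at least $\ep_i\eta_in/2$ values in pool $i$ have $\|\psi(x)\|>K_i$. Give each value in pool $i$ the cost $\ell_i=4/(\ep_i\eta_in)$. After deleting total cost at most $1$, these values still have total cost at least $1$.

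We check the hypothesis of Lemma \ref{lem:growth}. Let $Y\subset W$ be thin, and normalize its Fourier coefficients so that $\sum|\hat Y(\psi)|^2=|Y|$. The characters that are non-zero on $BW$ carry at least half of this sum, and
$$|(Y+x)\setminus Y|=\sum_\psi|\hat Y(\psi)|^2\Big(1-\cos\frac{2\pi\psi(x)}n\Big).$$
If $\|\psi(x)\|>K_i$, then the average of $1-\cos(2\pi j\psi(x)/n)$ over $1\le j\le\lceil n/K_i\rceil$ is at least $1/2$. Also $|(Y+jx)\setminus Y|\le j|(Y+x)\setminus Y|$. Summing over the remaining values, we get
$$\sum_{i\le i_0}\ \sum_{x\ {\rm in\ pool}\ i}\ell_i\,\frac{2n}{K_i}\,|(Y+x)\setminus Y|\ge\frac{|Y|}4.$$
If we always had $|(Y+x)\setminus Y|<\Lambda\ell_i|Y|$, the left side would be at most
$$\sum_i\frac{32\Lambda|Y|}{\ep_i^2\eta_iK_i}\le\frac{|Y|}8.$$

So Lemma \ref{lem:growth} applies. Thus we can select one half of each move so that switching produces any desired change in $BW$. By Lemma \ref{lem:round}, this selection extends to a subsequence $T$ with $\sigma(T)\in BW$. Switching now gives a non-empty zero-sum, a contradiction.
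\end{proof}

\begin{proposition}[Smaller scales]\label{prop:low}
Let $r\ge1$ and $1\ll L=o(n)$. If $S$ has a flag with error $L$, then it has a tight chart at the scale $L$.
\end{proposition}

\begin{proof}
Consider the charts $\pi$ for which $S\cap W$ has a flag with $r-k$ classes and error $L$. The chart of rank zero is one of them. Take one of maximal rank and prepare its flag, with constant $B$.

Let $l$ be a source of this flag. Then no fixed non-zero multiple $j\chi_l$ extends to a tame character $\psi$ of $G$. Indeed, $(\pi,\psi)$ would be a chart, because $(0,jb_l)$ would be an atom. The other classes would form a flag in its kernel, contrary to maximality.

Let $S'$ be $S$ with the classes removed; $\pi$ is still a chart for $S'$. Let $Q$ be given by Lemma \ref{lem:avoid} for $W'=BW$, and extend $\chi_l$ to $G$. We claim that $S'$ contains $\Omega(L)$ disjoint moves, of one fixed pattern, whose values satisfy $\|Q\chi_l(x)\|\ge m$ for some $m\gg1$.

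Suppose not. Take a maximal family of disjoint pairs of one type on which the values of $Q\chi_l$ are more than $K$ apart. For fixed $\ep$ and large fixed $K$ it has at most $\ep L$ members. So $Q\chi_l$ is tame on each type up to a constant $a_v$. If a fixed relation had $\|\sum\rho_va_v\|\gg1$, it would supply the required moves. Hence Lemma \ref{lem:linear} gives an extension of $bQ\chi_l|_W$ that is tame on $S'$. It is also bounded on the classes, since $l$ is a source. This contradiction proves the claim.

Now suppose that there is no tight chart. By Lemma \ref{lem:real}(a), $S'$ has a solution on a set containing all the atoms in these patterns. Apply Lemma \ref{lem:avoid} to the sources, with $a=L$ and with $M$ a small fixed multiple of $L$. Then apply Lemma \ref{lem:round} and switch. We obtain a non-empty $T\subset S'$ with $\sigma(T)\in BW$ and $\|\chi_l(\sigma(T))\|\gg L$ for every source. Corollary \ref{cor:repair}(i) completes $T$ to a zero-sum, a contradiction.
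\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:flag}}

Let $r\ge1$, and assume the theorem for smaller $r$.

\begin{proposition}\label{prop:improve}
Let $1\ll L\le n$ and $|S|\ge rn-o(L)$. If $S$ has a tight chart at the scale $L$, then it has a reduced flag with error $o(L)$.
\end{proposition}

\begin{proof}
Let $\pi$ be a tight chart of least rank $k$. By induction $|S\cap W|\le(r-k)n+O(1)$, so $e(0)=0$. By minimality, $e(E)>0$ for $E\ne0$. Also $|S\cap W|\ge(r-k)n-a$ for some $1\le a=o(L)$. So $S\cap W$ has a flag with error $a$. Prepare it, with constant $B$, and extend its characters to $G$.

We show that $\pi$ has no solution. Suppose there is one, on a set $I$. Let $Q$ be given by Lemma \ref{lem:avoid} for $W'=BW$. Call $l$ {\it active} if there are $\Omega(L)$ disjoint moves, of a fixed pattern with atoms in $I$, on whose values $Q\chi_l$ is non-zero.

If $l$ is not active, then $Q\chi_l$ equals a constant $a_v$ on all but $o(L)$ terms of each type $v\in I$. Moreover $\sum\rho_va_v=0$ for every integer relation $\rho$ on $I$. Discard the exceptional terms. Then any $T$ whose types lie in $I$ and add up to $ny$, with $y\in\langle I\rangle$, has $Q\chi_l(\sigma(T))=0$.

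Apply Lemma \ref{lem:avoid} to the active indices, with $m=1$ and with $M$ a small fixed multiple of $L$. Then apply Lemma \ref{lem:round} and switch. We obtain a non-empty $T$ with $\sigma(T)\in BW$ such that each $\chi_l(\sigma(T))$ has bounded order or has norm $\gg a$. The solutions built in Lemma \ref{lem:real}(b) can be taken on non-zero atoms, so we may assume that $T$ avoids $W$. Corollary \ref{cor:repair}(ii) then completes $T$ to a zero-sum, a contradiction.

So there is no solution on non-zero atoms. By Lemma \ref{lem:real}(b), $k=1$ and there is a single non-zero atom, which we may take to be positive. The $n+o(L)$ terms of this type form the first class of a flag, and the flag of $S\cap W$ supplies the others. Lemma \ref{lem:reduce} finishes the proof.
\end{proof}

Now let $|S|\ge rn-O(a)$. By Propositions \ref{prop:top} and \ref{prop:improve}, $S$ has a reduced flag with error $o(n)$. For each member of the family, let $L$ be the minimum of
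$$1+\Big|S\setminus\bigcup_iU_i\Big|+\sum_i\big||U_i|-n\big|$$
over all systems $(U_i,\chi_i,b_i)$ with $b_i\le r$ that satisfy the first flag condition. Then $L=o(n)$. If $L\gg a$, Propositions \ref{prop:low} and \ref{prop:improve} give a reduced flag with error $o(L)$, contradicting minimality. So $L=O(a)$, and Theorem \ref{thm:flag} is proved.

\section{Proof of Theorem \ref{thm:main}}

Write $G=P\oplus\Z_N^d$, $\kappa=\exp(P)$ and $N=\kappa n$, so that $q$ divides $n$. Since $\D(P)=\D^*(P)$ by \cite{O}, we need only show that $\D(G)\le\D^*(G)$. If the theorem fails for some $d$ and $s$, there is a family of examples with $q\to\infty$, each carrying a zero-sum-free sequence $X$ of length
$$|X|=\D^*(P)+d(N-1).$$
The prime $p$ and the group $P$ may vary within the family.

\vskip2mm

{\bf Step 1. Blocks.} Let $H=\kappa G\cong\Z_n^d$. The quotient $G/H\cong P\oplus\Z_\kappa^d$ has bounded rank and exponent $\kappa$. By \cite{AD}, all but $O(\kappa)$ terms of $X$ can be split into non-empty blocks of length at most $\kappa$ with sums in $H$. These sums form a zero-sum-free sequence $S$ in $H$ with $|S|\ge dn-O(1)$.

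By Theorem \ref{thm:flag}, $S$ has a flag with error $1$. Shorten its classes so that $|U_j|\le n-1$, and then prepare it. Put $U=\bigcup_jU_j$. Let $X_0$ consist of the terms of $X$ outside the blocks belonging to $U$. Then
\begin{equation}\label{eq:weight}
|X_0|+\kappa|U|\ge|X|.
\end{equation}

Pick $g_j\in U_j$. These elements form a basis of $H$. Otherwise there is a non-trivial relation $\sum d_jg_j=0$ with $d_j\in\Z_n$. Let $J$ be the least closed set containing its support. Each source $j$ of $J$ has $d_j\ne0$ and $b_jd_j=0$, so Lemma \ref{lem:repair} gives a non-empty zero-sum.

Let $\phi_j:H\to\Z_n$ be the coordinates in this basis. Extend $\kappa\phi_j:H\to\Z_N$ to a homomorphism $\Phi_j:G\to\Z_N$.

\vskip2mm

{\bf Step 2. A weighted polynomial.} Any $\F_p$-valued function of pairs $(T,T')$, with $T\subset X_0$ and $T'\subset U$, is a unique multilinear polynomial in the indicator variables. Give the variables from $X_0$ the weight $1$ and those from $U$ the weight $\kappa$. In this step, degree means weighted degree.

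Let $\ell$ be an integer affine form whose coefficients on $U$ are divisible by $\kappa$. Expanding $(1+t)^\ell$ and using $(1+t)^\kappa=1+t^\kappa$ in $\F_p[[t]]$, we see that
\begin{equation}\label{eq:lucas}
\deg\binom\ell i\le i,\qquad\binom{\lfloor\ell/\kappa\rfloor}{i}\equiv\binom{\ell}{\kappa i}\pmod p.
\end{equation}

If $m$ is a power of $p$, then $\binom{\ell-1}{m-1}$ is non-zero modulo $p$ exactly when $m$ divides $\ell$. Multiplying such functions over the cyclic factors of $G/H$, we get a function $F_0$ that is non-zero exactly when $\sigma(T)\in H$. It satisfies
$$\deg F_0\le\D^*(P)-1+d(\kappa-1).$$

Next, fix integer representatives of all $\Phi_j(x)$ and $\phi_j(u)$, and put
$$z_j=|T'\cap U_j|,\qquad c_j=\Big\lfloor\frac1\kappa\sum_{x\in T}\Phi_j(x)\Big\rfloor+\sum_{u\in T'}\phi_j(u)-z_j.$$
If $\sigma(T)\in H$, then
\begin{equation}\label{eq:coordinate}
\phi_j(\sigma(T)+\sigma(T'))\equiv z_j+c_j\pmod n.
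\end{equation}
By \eqref{eq:lucas}, both $\binom{z_j}i$ and $\binom{c_j}i$ have degree at most $\kappa i$. Let $\bar c_j$ be the integer in $(-q/2,q/2]$ congruent to $c_j$ modulo $q$, and define
$$F_j=\binom{z_j+\bar c_j-1}{n-1}=\sum_{i=0}^{n-1}\binom{\bar c_j-1}{i}\binom{z_j}{n-1-i}\pmod p.$$

We claim that $\binom{\bar c_j-1}i$ has degree at most $\kappa i$. For $i<q$ it is congruent to $\binom{c_j-1}i$, so this follows from \eqref{eq:lucas}. For $i\ge q$ we use that it depends only on $c_j$ modulo $q$. It is therefore a linear combination of $\binom{c_j}0,\dots,\binom{c_j}{q-1}$, and has degree at most $\kappa(q-1)$. This proves the claim, and so
$$\deg F_j\le\kappa(n-1).$$

Furthermore, $F_j\ne0$ only if $h:=z_j+\bar c_j$ equals $0$ or $n$. Indeed $-q<h<n+q$, and the binomial coefficient vanishes for $0<h<n$. If $h=-i$ or $h=n+i$ with $0<i<q$, it equals $\pm\binom{n+i-1}i$. Up to sign this is the coefficient of $t^i$ in $(1-t)^{-n}=(1-t^q)^{-n/q}$, which is zero.

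The product $F=F_0F_1\cdots F_d$ has degree at most
$$\D^*(P)-1+d(\kappa-1)+d\kappa(n-1)=|X|-1.$$
By \eqref{eq:weight}, the product of all the variables does not occur in $F$. Hence
$$\sum_{T,T'}(-1)^{|T|+|T'|}F(T,T')=0.$$
Since $F(\emptyset,\emptyset)\ne0$, there is a pair $(T,T')\ne(\emptyset,\emptyset)$ with
$$\sigma(T)\in H,\qquad z_j+\bar c_j\in\{0,n\}\quad(1\le j\le d).$$

\vskip2mm

{\bf Step 3. Repair.} For this pair, put $d_j=\bar c_j-c_j\in\Z_n$. By \eqref{eq:coordinate},
$$\sigma(T)+\sigma(T')+\sum_jd_jg_j=0.$$
Let $J$ be the least closed set containing all $j$ with $d_j\ne0$. If $j$ is a source of $J$, then $d_j$ is a non-zero multiple of $q$ in $\Z_n$. Since $q$ divides $n$,
$$\|z_j+d_j\|=\|d_j-\bar c_j\|\ge q/2\gg1.$$
Lemma \ref{lem:repair} therefore gives $T''\subset\bigcup_{j\in J}U_j$, non-empty if $J$ is, with
$$\sigma(T'')=\sum_{j\in J}\big(\sigma(T'\cap U_j)+d_jg_j\big).$$
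Replace the part of $T'$ lying in the classes of $J$ by $T''$. The corresponding blocks, together with $T$, form a non-empty zero-sum subsequence of $X$. This contradiction proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:olson}}

Suppose the first assertion fails. Then there is a family of counterexamples with $n\to\infty$ in which every element has multiplicity $o(n)$. We show by induction on $r\ge1$ that no such family exists, even if we only assume that $G$ is annihilated by $n$, has bounded rank and has size $O(n^r)$, and that $|S|\ge(r-1+\gamma)n$.

By Proposition \ref{prop:top}, there is a tight chart $\pi$ at the scale $n$, of rank $k$ say. We distinguish two cases.

{\bf Case 1.} $k=r$. Then $\ker\pi$ is bounded. The $\Omega(n)$ terms belonging to any one atom take boundedly many values, so one of these values has multiplicity $\Omega(n)$.

{\bf Case 2.} $k<r$. Then $\ker\pi$ has size $O(n^{r-k})$ and contains at least $(r-k-1+\gamma/2)n$ terms. The induction hypothesis applies.

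This proves the first assertion, and hence $\OL(\Z_n^d)\le(d-1+o(1))n$. For the lower bound, take for each $1\le i\le d-1$ any $n-1$ distinct vectors whose first non-zero coordinate is the $i$th and equals $1$. These $(d-1)(n-1)$ vectors form a zero-sum-free set.

\begin{thebibliography}{99}

\bibitem{AD} N. Alon and M. Dubiner, {\it A lattice point problem and additive number theory}, Combinatorica 15 (1995), 301--309.

\bibitem{BT} E. Breuillard and M. Tointon, {\it Nilprogressions and groups with moderate growth}, Adv. Math. 289 (2016), 1008--1055.

\bibitem{EK} P. van Emde Boas and D. Kruyswijk, {\it A combinatorial problem on finite abelian groups III}, Report ZW-1969-008, Math. Centre, Amsterdam, 1969.

\bibitem{GGWZ} W. Gao, A. Geroldinger, G. Wang and X. Zeng, {\it A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{GRT} W. Gao, I. Z. Ruzsa and R. Thangadurai, {\it Olson's constant for the group $\Z_p\oplus\Z_p$}, J. Combin. Theory Ser. A 107 (2004), 49--67.

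\bibitem{GLP} A. Geroldinger, M. Liebmann and A. Philipp, {\it On the Davenport constant and on the structure of extremal zero-sum free sequences}, Period. Math. Hungar. 64 (2012), 213--225.

\bibitem{Gi} B. Girard, {\it An asymptotically tight bound for the Davenport constant}, J. \'Ec. polytech. Math. 5 (2018), 605--611.

\bibitem{NV} H. H. Nguyen and V. H. Vu, {\it A characterization of incomplete sequences in vector spaces}, J. Combin. Theory Ser. A 119 (2012), 33--41.

\bibitem{O} J. E. Olson, {\it A combinatorial problem on finite abelian groups I, II}, J. Number Theory 1 (1969), 8--10 and 195--199.

\bibitem{PZ} C. Pohoata and D. Zakharov, {\it Zero subsums in vector spaces over finite fields}, Algebra Number Theory 16 (2022), 1407--1421.

\end{thebibliography}

\end{document}
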